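# Ancestral diversity in fragmentation trees: a sharp strong law and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n$ groups of $k$ leaves in a fragmentation tree, and let $N_n$ be the number of distinct most recent common ancestors of the groups. Haas and Miermont proved a strong law for $N_n$ under power-law, exponential-moment and density assumptions. We replace these by a condition that is necessary and sufficient whenever the dislocation measure has finite entropy, and we obtain convergence in every $L^p$. We then study the fluctuations. In their critical case we find a random second-order term with no additional hypothesis. For all stable and Ford trees we determine the fluctuations for every $k$ and find a second phase transition.

## 1. Introduction

### 1.1 Setting

Fix $k\ge2$. Let $\nu\neq0$ be a dislocation measure, that is, a measure on nonincreasing nonnegative sequences $s=(s_j)$ with $\sum s_j=1$ and $s_1<1$, such that $\int(1-s_1)\,d\nu<\infty$. In a fragmentation tree with this dislocation measure, sample $n$ independent groups of $k$ independent leaves. Let $N_n$ be the number of distinct most recent common ancestors of the groups, and $N_{n,r}$ the number that occur exactly $r$ times.

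Let $(F_i(t))_{i\ge1}$ be the associated ranked homogeneous fragmentation, with filtration $(\mathcal F_t)$. Its dislocations are given by a Poisson measure $\mathcal P$ of intensity $\mathbf m=dt\otimes\#\otimes\nu$, where $\#$ is counting measure. At an atom $b=(t,i,s)$, the mass $F_i(t-)$ splits in proportions $s$ [1, 2]. Zero masses are omitted from all sums.

By [8, §2], conditionally on $\mathcal F_\infty$, $N_n$ is the number of occupied urns when $n$ balls are thrown independently into urns with probabilities
$$p_b=F_i(t-)^k\,w(s),\qquad w(s)=1-\sum_js_j^k,\qquad \sum_bp_b=1 .$$
Put
$$\phi(q)=\int\Big(1-\sum_js_j^{q+1}\Big)d\nu,\qquad \mu=\int\sum_js_j|\log s_j|\,d\nu,\qquad A(z)=\int_0^\infty\sum_iF_i(t)^z\,dt .$$
We call $\mu=\phi'(0+)\in(0,\infty]$ the *entropy* and set $1/\infty=0$. We say that $\nu$ is *lattice with span* $\Delta$ if $\Delta>0$ is maximal such that, $\nu$-a.e., all nonzero $s_j$ lie in $e^{-\Delta\mathbb Z}$. An infinite $\nu$ is nonlattice.

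### 1.2 Previous results

Chapuy [5] proved that $N_n/(\sqrt n\log n)\to1/\sqrt{2\pi}$ in $L^2$ for the Brownian tree and $k=2$. The best general result is that of Haas and Miermont [8]. They assume
$$\nu(s_1\le1-x)\sim c_\nu x^{-\gamma}\quad(x\downarrow0),\qquad\gamma\in[0,1),\tag{H}$$
and prove the following, almost surely and in $L^2$:

- If $k\gamma>1$, then $N_n/n^\gamma$ converges to a multiple of $A(k\gamma)$.
- If $k\gamma=1$, then $N_n/(n^{1/k}\log n)$ converges to a constant.
- If $k\gamma<1$, then $N_n/n^{1/k}$ converges to a constant.

For $k\gamma\le1$ they also assume
$$\int\sum_{j\ge2}s_j^{1-\eta}\,d\nu<\infty\quad\text{for some }\eta\in(0,1),\tag{Exp}$$
and, if $\gamma=0$, an absolute continuity condition (Dens). They leave open the regularly varying case, the lattice case, and $L^2$ convergence of $N_{n,r}$.

Their work builds on Shi's $L^2$ theorem for large dislocations [17], which does not need (Exp) but excludes the critical exponent. Related strong laws are due to Nerman [16], applicable to finite $\nu$, and to Harris, Knobloch and Kyprianou [9] and Knobloch [13], under exponential moment assumptions. I know of no earlier fluctuation theorem for $N_n$, even for the Brownian tree.

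### 1.3 The sharp strong law

Define $\bar\nu(x)=\nu(w>x)$ and
$$\Phi(u)=\int(1-e^{-uw})\,d\nu,\qquad a(u)=\int_0^\infty e^y\Phi(ue^{-ky})\,dy=\frac{u^{1/k}}k\int_0^u\frac{\Phi(x)}{x^{1+1/k}}\,dx .$$
We have $w=k(1-s_1)+O((1-s_1)^2)$. Hence $\Phi(u)\le Cu$, the function $a$ is finite, and (H) gives $\bar\nu(x)\sim c_\nu k^\gamma x^{-\gamma}$. If $\bar\nu$ is regularly varying at $0$ with index $-\gamma>-1$, then $\Phi(u)\sim\Gamma(1-\gamma)\bar\nu(1/u)$. We use such standard facts on regular variation [3] freely.

Consider the following two conditions at infinity:

- **(S)** $\Phi(u)=o(a(u))$.
- **(R)** $\Phi$ is regularly varying with an index $\gamma>1/k$.

**Theorem 1.** *Let $\nu$ be any dislocation measure. The limits in (i)–(iii) hold almost surely and in $L^p$ for every $p<\infty$.*

*(i) Assume (S). If $\nu$ is nonlattice, then $N_n/a(n)\to1/\mu$. If $\nu$ has span $\Delta$, the same holds with $a(n)$ replaced by $\Delta\sum_{j\ge0}e^{j\Delta}\Phi(ne^{-kj\Delta})$.*

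*(ii) Assume (R). Then $N_n/\Phi(n)\to A(k\gamma)$.*

*(iii) In the nonlattice case of (i) put $\rho=1/k$, and in (ii) put $\rho=\gamma$. If $\rho<1$, the same limits hold for $N_{n,r}$, multiplied by $c_{\rho,r}=\rho\,\Gamma(r-\rho)/(r!\,\Gamma(1-\rho))$.*

*(iv) Conversely, suppose that $\mu<\infty$ and that, for some deterministic $b_n>0$, $N_n/b_n$ converges in probability to a finite random variable that is not a.s. zero. Then (S) or (R) holds.*

Two special cases contain the subcritical and critical theorems of [8].

First, suppose $\int(1-s_1)^{1/k}d\nu<\infty$. By Fubini, $\int_0^\infty\Phi(x)x^{-1-1/k}dx=k\Gamma(1-1/k)\int w^{1/k}d\nu<\infty$. Thus $\Phi(u)=o(u^{1/k})$ and (S) holds. For nonlattice $\nu$ we get
$$\frac{N_n}{n^{1/k}}\to\frac{\Gamma(1-1/k)}\mu\int w^{1/k}\,d\nu .$$

Second, by Fatou's lemma, (S) holds whenever $\Phi$ is regularly varying with index at most $1/k$. So if $\nu(s_1\le1-x)\sim x^{-1/k}\ell(1/x)$, with $\ell$ slowly varying and $\int_1^\infty\ell(u)\,du/u=\infty$, then
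$$\frac{N_n}{n^{1/k}\int_1^n\ell(u)\,du/u}\to\frac{\Gamma(1-1/k)\,k^{1/k-1}}\mu .$$

In particular, (Exp) and (Dens) are unnecessary, and the three questions above are answered. If (S) holds and $\mu=\infty$, the limit is zero; we do not determine the exact order of $N_n$ in that case.

### 1.4 Fluctuations

Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. For $\operatorname{Re}z>1$ define $J_z\in L^2(\nu)$ by
$$J_z(s)=\frac{\sum_js_j^z-1}{\phi(z-1)} .$$
For $\theta\in(0,1)$ we use the following condition, which is verified in Proposition 4.

- **(G$_\theta$)** The map $z\mapsto J_z$ extends to a holomorphic $L^2(\nu)$-valued map on $\{\operatorname{Re}z>\theta\}$, and $\|J_z\|_\nu$ grows at most polynomially in each closed vertical strip of this half-plane.

Under (G$_\theta$), for $\operatorname{Re}z>\max(\theta,1/2)$, define
$$W(z)=\int F_i(t-)^zJ_z(s)\,d(\mathcal P-\mathbf m),\qquad\text{so that}\quad \mathbb E|W(z)|^2=\frac{\|J_z\|_\nu^2}{\phi(2\operatorname{Re}z-1)} .\tag{1}$$
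We show below that $W$ is the analytic continuation of $A-\mathbb EA$.

**Theorem 2.** *Let $\bar\nu$ be regularly varying at $0$ with index $-\gamma\in(-1,0)$. Assume (G$_\theta$) and $k\gamma>\max(\theta,1/2)$. Then*
$$\frac{N_n-\mathbb EN_n}{\Phi(n)}\to W(k\gamma)\qquad\text{almost surely and in }L^2 .$$

**Theorem 3.** *Let $\nu$ be nonlattice with $\mu<\infty$, and assume (G$_\theta$) for some $\theta<1/2$. The conditions on $\bar\nu$ below refer to $x\downarrow0$, and $c>0$.*

*(a) If $\bar\nu(x)=O(x^{-\gamma})$ with $0\le k\gamma<1/2$, then $(N_n-\mathbb EN_n)/n^{1/(2k)}\Rightarrow\mathcal N(0,\Sigma^2)$.*

*(b) If $\bar\nu(x)\sim cx^{-\gamma}$ with $k\gamma=1/2$, then*
$$\frac{N_n-\mathbb EN_n}{\Phi(n)\sqrt{\log n}}\Rightarrow\mathcal N\Big(0,\frac{\|J_{1/2}\|_\nu^2}{k\mu}\Big).$$

*(c) Suppose $\bar\nu(x)=cx^{-\gamma}+O(x^{-\gamma'})$ with $\gamma'<1/(2k)<\gamma<1$, and put*
$$R_n=N_n-\mathbb EN_n-c\,\Gamma(1-\gamma)\,n^\gamma W(k\gamma).$$
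*If $k\gamma<1$, then $R_n/n^{1/(2k)}\Rightarrow\mathcal N(0,\Sigma^2)$. If $k\gamma\ge1$, then $R_n/\sqrt{N_n}\Rightarrow\mathcal N(0,1)$.*

*The constant $\Sigma^2\in(0,\infty)$ is given by (14).*

**Proposition 4.** *(i) If $\bar\nu$ is regularly varying with index in $(-1,0)$ and (Exp) holds, then (G$_\theta$) holds for some $\theta<1$, and $J_1=\mu^{-1}\sum_js_j\log s_j\ne0$.*

*(ii) Consider the stable tree of index $\beta\in(1,2]$, with $\gamma=1-1/\beta$, or Ford's tree with parameter $\gamma\in(0,1)$. Then $\mu<\infty$, $\bar\nu(x)=cx^{-\gamma}+O(1)$, and (G$_\theta$) holds for some $\theta<1/2$. Moreover $J_{k\gamma}\ne0$ whenever $k\gamma\ge1/2$.*

By (i), under exactly the hypotheses of the critical case of [8], $(N_n-\mathbb EN_n)/n^{1/k}$ has a nondegenerate almost sure limit. By (ii), stable and Ford trees have a second phase transition, at $k\gamma=1/2$:

| Regime | Order of $N_n-\mathbb EN_n$ | Limit |
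|---|---|---|
| $k\gamma<1/2$ | $n^{1/(2k)}$ | Gaussian, in law |
| $k\gamma=1/2$ | $n^{1/(2k)}\sqrt{\log n}$ | Gaussian, in law |
| $k\gamma>1/2$ | $n^\gamma$ | a multiple of $W(k\gamma)$, almost surely |

**Corollary 5.** *For the Brownian tree and $k=2$, with $\gamma_E$ denoting Euler's constant,*
$$N_n=\sqrt{\frac n{2\pi}}\,\big(\log n+7\log2+\gamma_E-2\big)+\sqrt n\,Y+\varepsilon_n .$$
*Here $Y$ is a centred function of the tree with variance $\frac{16\log2}\pi-\pi$. The remainder satisfies $\varepsilon_n/\sqrt n\to0$ almost surely and in $L^2$, and*
$$\frac{\varepsilon_n}{n^{1/4}\sqrt{\log n}}\Rightarrow\mathcal N\Big(0,\frac1{\sqrt{2\pi}}\Big).$$

**Credit for ideas.** The urn representation and the use of compensators come from [8, 17]. Analytic continuation of a centred additive functional is an idea of Fill and Janson [6]. For the Brownian tree, $W$ is their process up to normalisation and a shift of the parameter, and the variance of $W(1)$ goes back to Fill and Kapur [7]. Transitions at half the Malthusian exponent are known for finitely branching fragmentations [11] and general branching processes [10]. The main new tool for Theorem 1 is the integrated variance bound (5), which replaces all quantitative renewal estimates.

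## 2. An almost sure renewal theorem

Write $y_i(t)=-\log F_i(t)$. The fragment containing an independent random leaf has mass $e^{-\xi_t}$, where $\xi$ is a driftless subordinator with Laplace exponent $\phi$. Its Lévy measure is $\Xi(dx)=e^{-x}\sum_j\nu(-\log s_j\in dx)$. Moreover [2],
$$\sum_iF_i(t)=1,\qquad\mathbb E\sum_iF_i(t)f(y_i(t))=\mathbb Ef(\xi_t).\tag2$$
Define the random measure
$$\Lambda=\int_0^\infty\sum_iF_i(t)\,\delta_{y_i(t)}\,dt .$$
Its mean $U$ is the potential measure of $\xi$, and has Laplace transform $1/\phi$. For a function $f$ on $(0,\infty)$ put
$$\mathcal Zf(u)=\int_0^\infty\sum_if(uF_i(t)^k)\,dt=\int e^yf(ue^{-ky})\,\Lambda(dy).$$

**Lemma 6.** *For every $\nu$ and every $p<\infty$,*
$$\sup_y\|\Lambda([y,y+1])\|_p<\infty.\tag3$$
*If $\nu$ is nonlattice, then almost surely*
$$\Lambda([y,y+\delta))\to\delta/\mu\quad(y\to\infty)\qquad\text{for all }\delta>0.\tag4$$
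*If $\nu$ has span $\Delta$, then $\Lambda(\{j\Delta\})\to\Delta/\mu$ almost surely.*

*Proof.* By the strong Markov property, $U(I)\le C_0:=U([0,1])<\infty$ for every interval $I$ of length one. Let $X_t=\sum_iF_i(t)\mathbf 1_I(y_i(t))$. The fragmentation property gives $\mathbb E[\int_t^\infty X_r\,dr\mid\mathcal F_t]\le C_0$. Integrating over ordered times yields $\mathbb E\Lambda(I)^p\le p!\,C_0^p$ for integers $p$. This proves (3).

Let $f$ be continuous with compact support. Put $Y=f*\Lambda$, $g=f*U$ and $v(x)=\operatorname{Var}Y(x)$. Both $g$ and $v$ are bounded and vanish near $-\infty$. We claim that
$$(1-e^{-\phi(1)})\int_{\mathbb R}v\le2\int_{\mathbb R}f^2+4\|g\|_\infty\int_{\mathbb R}|f|.\tag5$$

With independent copies $Y_i$ of $Y$, independent of $\mathcal F_1$,
$$Y(x)=\int_0^1\sum_iF_i(t)f(x-y_i(t))\,dt+\sum_iF_i(1)\,Y_i(x-y_i(1)).$$
Write $Pg(x)=\mathbb Eg(x-\xi_1)$. Decompose the variance by conditioning on $\mathcal F_1$. Jensen's inequality and (2) give
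$$v(x)\le\mathbb E\big[e^{-\xi_1}v(x-\xi_1)\big]+2\int_0^1\mathbb Ef(x-\xi_t)^2\,dt+2\big(P(g^2)-(Pg)^2\big)(x).$$
The last term is controlled by
$$P(g^2)-(Pg)^2\le P(g^2)-g^2+2\|g\|_\infty|g-Pg|,\qquad(g-Pg)(x)=\int_0^1\mathbb Ef(x-\xi_t)\,dt .$$

Now integrate over $x\le T$. Since $\xi_1\ge0$, the integral of $P(g^2)-g^2$ is nonpositive, and the integral of $\mathbb E[e^{-\xi_1}v(x-\xi_1)]$ is at most $e^{-\phi(1)}\int_{-\infty}^Tv$. Rearranging and letting $T\to\infty$ proves (5).

Thus $f*(\Lambda-U)\in L^2(\mathbb R)$ almost surely. If $f$ is $C^1$, the same holds for the derivative $f'*(\Lambda-U)$, and therefore $f*(\Lambda-U)(x)\to0$ as $x\to\infty$. Apply this to a countable family of smooth functions approximating indicators of intervals from above and below. The remaining assertions then follow from the renewal theorem for $U$, in its nonlattice or lattice form. Both forms also hold when $\mu=\infty$. ∎

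We record two consequences for nonlattice $\nu$ and continuous $v$. Put $t=k^{-1}\log u$ and $h(x)=e^{-x}v(e^{kx})$, so that $u^{-1/k}\mathcal Zv(u)=h*\Lambda(t)$. Riemann sums and (4) give, almost surely,
$$\frac{\mathcal Zv(u)}{u^{1/k}}\to\frac1{k\mu}\int_0^\infty\frac{v(x)}{x^{1+1/k}}\,dx\qquad\text{if }|v(x)|\le Cx^{1/k}\min(x^\epsilon,x^{-\epsilon}),\tag6$$
$$\frac{\mathcal Zv(u)}{u^{1/k}\log u}\to\frac l{k\mu}\qquad\text{if }v(x)=O(x^{1/k+\epsilon})\text{ at }0\text{ and }\frac{v(x)}{x^{1/k}}\to l\text{ at }\infty.\tag7$$
By (3), in both cases the left side is bounded in $L^1$ for $u\ge2$.

## 3. Proof of Theorem 1

### 3.1 Reduction to the occupation measure

Put
$$K(u)=\sum_b(1-e^{-up_b}),\qquad\hat K(u)=\mathcal Z\Phi(u),\qquad g_u(y)=e^y\Phi(ue^{-ky}).$$
Then $\hat K(u)=\int g_u\,d\Lambda$ is the compensator of $K(u)$, and $a(u)=\int_0^\infty g_u$. Since $\Phi$ is increasing and concave with $\Phi(0)=0$,
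$$|g_u'|\le k\,g_u.\tag8$$
Also $a(u)\ge a(1)u^{1/k}$ for $u\ge1$.

**Lemma 7.** *For $n\ge1$ and $p<\infty$, we have $0\le\mathbb E[N_n\mid\mathcal F_\infty]-K(n)\le1$ and*
$$\|\hat K(n)\|_p\le C_p\,a(n),\qquad\|K(n)-\hat K(n)\|_p+\|N_n-\hat K(n)\|_p\le C_p\,a(n)^{1/2}.$$
*Consequently, for every $\epsilon>0$, both differences are almost surely $O(n^\epsilon a(n)^{1/2})$.*

*Proof.* The first claim follows from $0\le e^{-nx}-(1-x)^n\le nx^2e^{-nx}\le x$ on $[0,1]$. The bound on $\hat K$ follows from (3), (8) and Minkowski's inequality.

The variable $K(n)-\hat K(n)$ is the terminal value of a martingale with jumps at most $1$ and predictable quadratic variation at most $\hat K(n)$. For $p\ge2$, the Burkholder–Rosenthal inequality bounds its $L^p$ norm by $C_p(1+\|\hat K(n)\|_{p/2}^{1/2})$.

The number of distinct values in an independent sample is a self-bounding function. With $M=\mathbb E[N_n\mid\mathcal F_\infty]$, [4, Theorem 6.12] therefore gives
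$$\mathbb E[e^{\lambda(N_n-M)}\mid\mathcal F_\infty]\le\exp\big((e^\lambda-1-\lambda)M\big),\qquad\lambda\in\mathbb R.$$
Taking $\lambda=\pm M^{-1/2}$ gives $\mathbb E|N_n-M|^p\le C_p\mathbb EM^{p/2}$. This proves the moment bounds. The last claim follows from Borel–Cantelli with $p$ large. ∎

We also use **Karlin's theorem** [12]. For deterministic urn probabilities such that $K$ is regularly varying with index $\rho\in(0,1)$,
$$\frac{N_{n,r}}{K(n)}\to c_{\rho,r}\quad\text{a.s.},\qquad\frac{N_n-\mathbb EN_n}{\sqrt{K(n)}}\Rightarrow\mathcal N(0,2^\rho-1).\tag9$$
Karlin's hypothesis is regular variation of $\#\{b:p_b\ge x\}$, which is equivalent by Karamata's Tauberian theorem.

### 3.2 Parts (i)–(iii)

(i) For fixed $T$, the interval $[0,T)$ contributes $O(\Phi(u))=o(a(u))$ to both $\int g_u\,d\Lambda$ and $\int g_u\,dy$. Cut $[T,\infty)$ into intervals of length $\delta$, and take $T$ large. By (4) and (8), all limit points of $\hat K(u)/a(u)$ lie in $[e^{-k\delta}/\mu,\,e^{k\delta}/\mu]$. Let $\delta\to0$.

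In the lattice case, use the atoms $\Lambda(\{j\Delta\})$ instead. The lattice sum is comparable to $a(u)$ by (8). In both cases Lemma 7 transfers the limit to $N_n$. It also shows that $N_n/a(n)$ is bounded in every $L^p$, which gives $L^p$ convergence.

(ii) Choose $\gamma_0\in(1/k,\gamma)$. Potter's bounds and $\Phi(x)\le Cx$ give $\Phi(ux)/\Phi(u)\le Cx^{\gamma_0}$ for $x\le1\le u$. Hence $g_u(y)/\Phi(u)$ tends to $e^{(1-k\gamma)y}$ and is dominated by $Ce^{(1-k\gamma_0)y}$. Dominated convergence gives $\hat K(u)/\Phi(u)\to A(k\gamma)$ almost surely, and $a(u)/\Phi(u)\to1/(k\gamma-1)$. Apply Lemma 7 again.

(iii) Since $ua'(u)/a(u)=1/k+\Phi(u)/(ka(u))$, condition (S) makes $a$ regularly varying with index $1/k$. So, when the limit in (i) or (ii) is positive, the monotone function $K$ is almost surely regularly varying with index $\rho$. Apply (9) conditionally on $\mathcal F_\infty$. The bound $N_{n,r}\le N_n$ gives $L^p$ convergence and also covers the case of a zero limit.

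### 3.3 Part (iv)

Suppose that $N_n/b_n\to X$ in probability and that (S) fails. Then $\nu$ is infinite, hence nonlattice. We prove (R).

**Step 1: $b_n\asymp a(n)$.** Since $\mu<\infty$, there is $L$ with $\inf_{y\ge0}U([y,y+L))>0$. By (8), $\mathbb EN_n\ge c_1a(n)$ for some $c_1>0$, while $\|N_n\|_2\le Ca(n)$. The Paley–Zygmund inequality and tightness of $N_n/b_n$ give $a(n)=O(b_n)$. Thus $N_n/b_n$ is bounded in $L^2$, and $\mathbb EN_n/b_n\to\mathbb EX>0$. This proves the claim.

**Step 2: subsequential limits.** Put $h_n=g_n/b_n$ on $[0,\infty)$. By Lemma 7,
$$\int h_n\,d(\Lambda-U)\to X-\mathbb EX\quad\text{in probability}.$$
We have $|h_n'|\le kh_n$ and $\sup_n\int h_n<\infty$. Hence $(h_n)$ is relatively compact for locally uniform convergence. Every limit $h$ is integrable and satisfies $|h'|\le kh$ a.e.

The partition argument of §3.2, applied to both $\Lambda$ and $U$, shows that almost surely
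$$\lim_{T\to\infty}\sup_n\Big|\int_{[T,\infty)}h_n\,d(\Lambda-U)\Big|=0.$$
Therefore every subsequential limit $h$ satisfies $\int h\,d(\Lambda-U)=X-\mathbb EX$ almost surely.

**Step 3: the limit is unique.** Let $f=h-\tilde h$ be the difference of two limits. Then $\int f\,d\Lambda$ is almost surely constant. Since $|f|+|f'|\le C(h+\tilde h)$, the function $V(y)=\int f(y+x)\,U(dx)$ is bounded and Lipschitz on $[0,\infty)$. Conditioning $\int f\,d\Lambda$ on $\mathcal F_t$ gives
$$0=\frac1t\int_0^t\sum_iF_i(r)f(y_i(r))\,dr+\frac1t\sum_iF_i(t)\big(V(y_i(t))-V(0)\big).$$
As $t\downarrow0$, the first term tends to $f(0)$ in $L^1$, by (2). The second is bounded in absolute value by
$$\frac Ct\sum_iF_i(t)(1-F_i(t))\le\frac{2C}t(1-F_1(t))\le2C\,\frac{\xi_t}t .$$
This tends to $0$ in probability, because $\xi$ has no drift. Hence $f(0)=0$.

Now put $\sigma_f^2(y)=\operatorname{Var}\int f(y+x)\,\Lambda(dx)$. By the fragmentation property,
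$$0=\mathbb E\operatorname{Var}\Big(\int f\,d\Lambda\,\Big|\,\mathcal F_1\Big)=\mathbb E\big[e^{-\xi_1}\sigma_f^2(\xi_1)\big].$$
The previous argument, applied to $f(y+\cdot)$, shows that $\sigma_f^2(y)=0$ implies $f(y)=0$. So $f(\xi_1)=0$ almost surely. Since $\xi$ is driftless with infinite Lévy measure, the support of $\xi_1$ is $[0,\infty)$. By continuity, $f=0$.

**Step 4: conclusion.** Thus $h_n\to h$ along the full sequence. Since (S) fails, $h(0)=\lim\Phi(n)/b_n>0$, and so $h>0$ everywhere. As $\Phi(u+1)\sim\Phi(u)$, we obtain
$$\Phi(ue^{-ky})/\Phi(u)\to e^{-y}h(y)/h(0)\qquad(u\to\infty)$$
for every $y\ge0$. Hence $\Phi$ is regularly varying with some index $\gamma$, and $h(y)=h(0)e^{(1-k\gamma)y}$. Integrability of $h$ forces $k\gamma>1$. ∎

## 4. A Mellin representation and the proof of Theorem 2

Assume (G$_\theta$), and that $\bar\nu(x)=O(x^{-\sigma})$ for some $\sigma<1$. Put $\theta'=\max(\theta,1/2)$.

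For $g:(0,1]\to L^2(\nu)$, write
$$I[g]=\int g(F_i(t-)^k)(s)\,d(\mathcal P-\mathbf m).$$
By (2), $\mathbb E|I[g]|^2=\int e^y\|g(e^{-ky})\|_\nu^2\,U(dy)$. This isometry gives the formula in (1) and shows that $W$ is holomorphic on $\{\operatorname{Re}z>\theta'\}$, with values in $L^2(\mathbb P)$. It also allows us to exchange $I$ with norm-convergent integrals.

We first show that
$$W(z)=A(z)-\mathbb EA(z)\qquad(\operatorname{Re}z>1).\tag{10}$$
For real $z>1$, the process $\sum_iF_i(t)^z$ decreases from $1$. Hence the sum of its jump sizes satisfies
$$\sum_bF_i(t-)^z\Big(1-\sum_js_j^z\Big)\le1.$$
The compensator of this sum is $\phi(z-1)A(z)$, which has mean $1$. So the sum equals $1$ almost surely, and $\phi(z-1)W(z)=\phi(z-1)A(z)-1$. This is (10) for real $z$. Both sides of (10) are holomorphic in $L^2(\mathbb P)$, the right side by (3), so it holds for complex $z$.

For $u>0$ define
$$L(u)=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}\Gamma(1-z)\,u^zJ_{kz}\,dz\qquad(\theta/k<\sigma<1),$$
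$$B(u)=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}\Gamma(1-z)\,u^zW(kz)\,dz\qquad(\theta'/k<\sigma<1).$$
The Gamma factor decays exponentially in vertical strips. So these integrals converge in $L^2(\nu)$ and $L^2(\mathbb P)$ respectively, are continuous in $u$, and do not depend on $\sigma$. Also $B(u)=I[L(u\,\cdot)]$.

For every $\sigma$ in the respective open range, $\|L(u)\|_\nu\le C_\sigma u^\sigma$ and $\|B(u)\|_2\le C_\sigma u^\sigma$. Using these bounds with exponents slightly above and below $\sigma$, we see that the next two integrals converge in norm. Mellin inversion gives
$$\int_0^\infty\frac{L(x)}{x^{1+\sigma}}\,dx=\Gamma(1-\sigma)J_{k\sigma},\qquad\int_0^\infty\frac{B(x)}{x^{1+\sigma}}\,dx=\Gamma(1-\sigma)W(k\sigma).\tag{11}$$

Let $f(x)=xe^{-x}=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}\Gamma(1-z)x^z\,dz$. Choosing $\sigma>1/k$ and using (10), we get $B(u)=\mathcal Zf(u)-\mathbb E\mathcal Zf(u)$. We use this continuous version of $B$. Since $\Phi(u)=\int_0^1f(ur)\bar\nu(r)\,dr/r$, Fubini's theorem gives
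$$\hat K(u)-\mathbb E\hat K(u)=\int_0^\infty B(x)\,\bar\nu(x/u)\,\frac{dx}x=I[D(u\,\cdot)],\tag{12}$$
where
$$D(u)=\int_0^\infty L(x)\,\bar\nu(x/u)\,\frac{dx}x=\int_0^1L(ur)\,\bar\nu(r)\,\frac{dr}r.$$
The map $D:(0,\infty)\to L^2(\nu)$ is continuous.

*Proof of Theorem 2.* Choose $\epsilon>0$ with $\theta'/k<\gamma-\epsilon<\gamma+\epsilon<1$. The function $\bar\nu$ is nonincreasing and vanishes on $[1,\infty)$. Potter's bounds therefore give, for large $u$ and all $x>0$,
$$\frac{\bar\nu(x/u)}{\bar\nu(1/u)}\le C(x^{-\gamma-\epsilon}+x^{-\gamma+\epsilon}).$$
By Minkowski's inequality, $\int_0^\infty|B(x)|(x^{-\gamma-\epsilon}+x^{-\gamma+\epsilon})\,dx/x$ belongs to $L^2(\mathbb P)$. Dominated convergence in (12), followed by (11), yields
$$\frac{\hat K(u)-\mathbb E\hat K(u)}{\bar\nu(1/u)}\to\Gamma(1-\gamma)W(k\gamma)\quad\text{a.s. and in }L^2.$$
Finally, $\Phi(n)\sim\Gamma(1-\gamma)\bar\nu(1/n)$ and $a(n)=n^{\max(\gamma,1/k)+o(1)}$. Since $\max(\gamma,1/k)<2\gamma$, the errors in Lemma 7 are $o(\Phi(n))$, almost surely and in $L^2$. ∎

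## 5. Proof of Theorem 3

We need a martingale central limit theorem that allows a random limiting variance. We include a proof of the form we use.

**Lemma 8.** *Let $f_n$ be real predictable integrands, bounded in $L^2(\mathbb P\otimes\mathbf m)$. Assume that:*

1. *$|f_n|\to0$ weakly in $L^2(\mathbb P\otimes\mathbf m)$;*
2. *$\mathbb E\int f_n^2\mathbf 1_{|f_n|>\delta}\,d\mathbf m\to0$ for every $\delta>0$;*
3. *$Q_n=\int f_n^2\,d\mathbf m\to Q<\infty$ in probability.*

*Then $M_n=\int f_n\,d(\mathcal P-\mathbf m)$ satisfies $\mathbb E[Ye^{i\lambda M_n}]\to\mathbb E[Ye^{-\lambda^2Q/2}]$ for every real $\lambda$ and every bounded $\mathcal F_\infty$-measurable $Y$.*

*Proof.* By approximation, we may assume that $Y$ vanishes outside $\{Q<q\}$ for some constant $q$. Let $\tilde f_n$ be $f_n$ set to zero after the continuous process $t\mapsto\int_{[0,t]}f_n^2\,d\mathbf m$ reaches $q$. Define
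$$Z_n(t)=\exp\Big(i\lambda\int_{[0,t]}\tilde f_n\,d(\mathcal P-\mathbf m)-\int_{[0,t]}(e^{i\lambda\tilde f_n}-1-i\lambda\tilde f_n)\,d\mathbf m\Big).$$
Then $|Z_n|\le e^{\lambda^2q/2}$, and Itô's formula gives
$$Z_n(\infty)-1=\int Z_n(t-)(e^{i\lambda\tilde f_n}-1)\,d(\mathcal P-\mathbf m).$$
The integrand is bounded by $C|f_n|$, so it tends weakly to $0$. Stochastic integration is a bounded linear map, hence $Z_n(\infty)\to1$ weakly in $L^2(\mathbb P)$.

By assumptions 2 and 3 and Taylor's formula, $e^{-\lambda^2Q/2}Z_n(\infty)-e^{i\lambda M_n}\to0$ in probability on $\{Q<q\}$. This difference is bounded. Multiply it by $Y$ and take expectations. ∎

**Step 1: decomposition.** In cases (a) and (b), put $D^\circ=D$ and $R_n=N_n-\mathbb EN_n$. In case (c), put
$$D^\circ(u)=D(u)-c\,\Gamma(1-\gamma)u^\gamma J_{k\gamma}=\int_0^\infty L(x)\big(\bar\nu(x/u)-c(x/u)^{-\gamma}\big)\frac{dx}x,$$
where the second equality is (11). Set
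$$\chi(u)=1-e^{-uw}+D^\circ(u),\qquad v(u)=\|\chi(u)\|_\nu^2,\qquad H(u)=u^{-1/(2k)}D^\circ(u).$$
By Lemma 7 and (12), in all cases
$$R_n=\big(N_n-\mathbb E[N_n\mid\mathcal F_\infty]\big)+I[\chi(n\,\cdot)]+O(1).\tag{13}$$

Let $\sigma$ be close to $1/(2k)$, on either side. In case (a) we have $\bar\nu(r)\le Cr^{-\sigma}$ for all $r>0$. In case (c) we have $|\bar\nu(r)-cr^{-\gamma}|\le Cr^{-\sigma}$ for all $r>0$. Since $\theta<1/2$, the norm convergence in (11) gives $\|D^\circ(u)\|_\nu\le C_\sigma u^\sigma$. Thus, in cases (a) and (c), for some $\epsilon>0$,
$$\|H(u)\|_\nu\le C\min(u^\epsilon,u^{-\epsilon}).$$
In case (b), the same argument works for $\sigma\ge1/(2k)$ and gives $\|H(u)\|_\nu\le C\min(u^\epsilon,1)$. Dominated convergence and (11) also give $D(u)/\Phi(u)\to J_{1/2}$ in $L^2(\nu)$.

**Step 2: quadratic variation.** We apply Lemma 8 to $f_n=\chi(nF_i(t-)^k)/b_n$, with $b_n$ chosen below. Then $Q_n=\mathcal Zv(n)/b_n^2$. Note that
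$$\|1-e^{-uw}\|_\nu^2=2\Phi(u)-\Phi(2u)\le\Phi(u)\le C\min(u,u^\gamma).$$
Let $X$ be the common almost sure limit of $N_n/b_n^2$, $K(n)/b_n^2$ and $\hat K(n)/b_n^2$, which exists by Section 3.

*Case (a), or case (c) with $k\gamma<1$.* Take $b_n^2=n^{1/k}$. By (6),
$$Q=\frac1{k\mu}\int_0^\infty\frac{v(x)}{x^{1+1/k}}\,dx,\qquad X=\frac1{k\mu}\int_0^\infty\frac{\Phi(x)}{x^{1+1/k}}\,dx.$$

*Case (b).* Take $b_n^2=\Phi(n)^2\log n$. Here $v(u)/\Phi(u)^2\to\|J_{1/2}\|_\nu^2$, and $\Phi(u)^2/u^{1/k}$ has a positive limit. So (7) gives $Q=\|J_{1/2}\|_\nu^2/(k\mu)$, while $X=0$.

*Case (c) with $k\gamma\ge1$.* Take $b_n^2=a(n)$, so that $X>0$. Here $v(u)\sim(2-2^\gamma)\Phi(u)$. Hence, for every $\delta>0$,
$$|v(u)-(2-2^\gamma)\Phi(u)|\le\delta\Phi(u)+C_\delta u^{1/k}\min(u^\epsilon,u^{-\epsilon}).$$
Since $n^{1/k}=o(a(n))$, (6) gives $Q=(2-2^\gamma)X$.

In each case $\mathbb EQ_n$ is bounded, by (3).

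**Step 3: the other hypotheses of Lemma 8.** For fixed $x>0$, we have $\|D^\circ(nx)\|_\nu/b_n\to0$, and $(1-e^{-nxw})/b_n\to0$ uniformly. So $f_n\to0$ in measure on sets of finite measure. Together with boundedness in $L^2$, this gives assumption 1.

The map $H$ is continuous and has limits in $L^2(\nu)$ at $0$ and $\infty$. Its range is therefore relatively compact, and
$$\omega(T):=\sup_u\int H(u)^2\,\mathbf 1_{|H(u)|>T}\,d\nu\to0\qquad(T\to\infty).$$
For large $n$, the inequality $|\chi|>\delta b_n$ implies $|D^\circ|>\delta b_n/2$ and $|\chi|\le2|D^\circ|$. Also $b_n\ge2c_1n^{1/(2k)}$ for some $c_1>0$. Hence
$$\mathbb E\int f_n^2\mathbf 1_{|f_n|>\delta}\,d\mathbf m\le\frac{4n^{1/k}}{b_n^2}\int\min\Big\{\omega(c_1\delta e^{y/2}),\ \|H(ne^{-ky})\|_\nu^2\Big\}\,U(dy).$$
Put $t=k^{-1}\log n$, and recall that $U$ is uniformly bounded on unit intervals. In cases (a) and (c), the second entry of the minimum is at most $Ce^{-\epsilon|t-y|}$, so the integral tends to $0$. In case (b), it is at most $Ce^{-\epsilon(y-t)_+}$, so the integral is $o(t)$, while the prefactor is $O(1/t)$. This proves assumption 2.

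**Step 4: conclusion.** By Section 3, $K$ is almost surely regularly varying with index $\rho=\max(\gamma,1/k)$. By (9), the conditional characteristic function of the first term in (13), divided by $b_n$, converges almost surely to $\exp(-\lambda^2(2^\rho-1)X/2)$. The other terms of (13) are $\mathcal F_\infty$-measurable. Lemma 8 therefore gives, for bounded $\mathcal F_\infty$-measurable $Y$,
$$\mathbb E\big[Ye^{i\lambda R_n/b_n}\big]\to\mathbb E\Big[Y\exp\Big(-\frac{\lambda^2}2\big(Q+(2^\rho-1)X\big)\Big)\Big].$$
This proves (a), (b), and (c) for $k\gamma<1$, with
$$\Sigma^2=\frac1{k\mu}\int_0^\infty\Big((2^{1/k}-1)\Phi(x)+\|1-e^{-xw}+D^\circ(x)\|_\nu^2\Big)\frac{dx}{x^{1+1/k}}.\tag{14}$$
If $k\gamma\ge1$, then $Q+(2^\gamma-1)X=X$. So $(R_n/b_n,\,N_n/b_n^2)$ converges in law to $(\sqrt X\,\zeta,\,X)$, where $\zeta$ is standard normal and independent of $X>0$. Hence $R_n/\sqrt{N_n}\Rightarrow\zeta$. ∎

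## 6. Proofs of Proposition 4 and Corollary 5

### 6.1 Proposition 4(i)

For $\operatorname{Re}z>0$,
$$\Big|\sum_js_j^z-1\Big|\le4(1+|z|)(1-s_1)+\sum_{j\ge2}s_j^{\operatorname{Re}z}.\tag{15}$$
By Cauchy–Schwarz, $(\sum_{j\ge2}s_j^{1-\eta/2})^2\le\sum_{j\ge2}s_j^{1-\eta}$. So, under (Exp), the numerator of $J_z$ is holomorphic in $L^1(\nu)\cap L^2(\nu)$ on $\{\operatorname{Re}z>1-\eta/2\}$, with at most linear growth. It vanishes at $z=1$, where $\phi(z-1)$ has a simple zero with derivative $\mu$.

For real $q>-\eta/2$ and real $\tau$,
$$\operatorname{Re}\phi(q+i\tau)=\phi(q)+\int e^{-qx}(1-\cos\tau x)\,\Xi(dx).$$
Regular variation with a nonzero index gives $\Xi([1/|\tau|,2/|\tau|])\to\infty$ as $|\tau|\to\infty$. So the right side tends to infinity, locally uniformly in $q$. It is also positive when $q\ge0$ and $q+i\tau\ne0$, since $\nu$ is nonlattice.

Hence, for some $\theta<1$, the only zero of $\phi(z-1)$ in $\{\operatorname{Re}z>\theta\}$ is $z=1$, and $1/\phi(z-1)$ is bounded away from this point in each closed vertical strip. This proves (G$_\theta$) and the formula for $J_1$.

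### 6.2 Ford trees

By [8, §5], $\nu$ is binary, $s_1$ has a density of the form $C(1-x)^{-1-\gamma}(1+O(1-x))$ near $1$, and
$$\phi(z-1)=\frac{z(z-1)\Gamma(z-\gamma)}{\Gamma(z+2-2\gamma)}.$$
Thus $\mu<\infty$ and $\bar\nu(x)=cx^{-\gamma}+O(1)$. By (15), $s_1^z+s_2^z-1$ is holomorphic in $L^2(\nu)$ on $\{\operatorname{Re}z>\gamma/2\}$. In this half-plane, the only singularity of $1/\phi(z-1)$ is a simple pole at $1$, where the numerator vanishes. Stirling's formula gives (G$_{\gamma/2}$).

The formula also shows that $J_z\ne0$ for real $z>\gamma$ with $z\ne1$. Part (i) covers $z=1$.

### 6.3 Stable trees

Multiplying $\nu$ by a constant does not change the law of $(N_n)$. By [14] and [8, §5], we may normalise it so that
$$\varphi(z):=\phi(z-1)=\frac{\Gamma(z-1+\gamma)}{\Gamma(z-1)}.$$
A beta integral identifies the Lévy measure as
$$\Xi(dx)=\frac\gamma{\Gamma(1-\gamma)}\,e^{-\gamma x}(1-e^{-x})^{-1-\gamma}\,dx.$$
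So (Exp) holds, $\mu=\Gamma(\gamma)$, and $\bar\nu(x)=k^\gamma x^{-\gamma}/\Gamma(1-\gamma)+O(1)$.

For $\beta<2$ the series $\sum_js_j^z$ diverges near $z=1/2$, so we continue $J$ through its covariance. We claim that, for $\operatorname{Re}z,\operatorname{Re}z'\ge1$,
$$\int\sum_{i\ne j}s_i^zs_j^{z'}\,d\nu=\frac\gamma{\Gamma(\gamma)}\,\frac{\Gamma(z-1+\gamma)\Gamma(z'-1+\gamma)}{\Gamma(z+z'-1)}.\tag{16}$$

For $\beta=2$, the measure $\nu$ is binary with $\nu(s_1\in dx)=\frac1{2\sqrt\pi}(x(1-x))^{-3/2}dx$, and (16) is a beta integral.

For $\beta<2$, put $\alpha=1-\gamma>1/2$. Let $T$ be the value at time $1$ of a subordinator with exponent $\lambda^\alpha$. Then $\nu$ is proportional to the law of its ranked jumps on $[0,1]$ divided by $T$, weighted by $T$ [14]. By Mecke's formula [15], the left side of (16) is a constant times
$$\iint_{(0,\infty)^2}x^{z-1-\alpha}y^{z'-1-\alpha}\,\mathbb E(T+x+y)^{1-z-z'}\,dx\,dy=\frac{\Gamma(z-\alpha)\Gamma(z'-\alpha)}{\Gamma(z+z'-1)}\int_0^\infty\lambda^{2\alpha-2}e^{-\lambda^\alpha}\,d\lambda.$$
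Here we used $r^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda r}d\lambda$. The constant is fixed by $z=z'=1$, where the left side of (16) equals $\phi(1)=\gamma\Gamma(\gamma)$. This proves (16).

Expanding the product of numerators, we obtain, for $\operatorname{Re}z,\operatorname{Re}z'>1$,
$$\mathcal C(z,z'):=\int J_zJ_{z'}\,d\nu=\frac\gamma{\Gamma(\gamma)}\frac{\Gamma(z-1)\Gamma(z'-1)}{\Gamma(z+z'-1)}+\frac1{\varphi(z)}+\frac1{\varphi(z')}-\frac{\varphi(z+z')}{\varphi(z)\varphi(z')}.\tag{17}$$
Put $\theta=(1-\gamma)/2<1/2$. On $\{\operatorname{Re}z,\operatorname{Re}z'>\theta\}$, the right side has at most simple poles along $z=1$ and $z'=1$. The residue along $z=1$ is
$$\frac1{\Gamma(\gamma)}\Big(\frac\gamma{z'-1}+1-\frac{z'-1+\gamma}{z'-1}\Big)=0.$$
By symmetry, $\mathcal C$ is holomorphic on this whole domain.

Expand $J_z=\sum_me_m(z-x)^m$ around a real $x>1$. The $e_m\in L^2(\nu)$ are real, and $\|e_m\|_\nu^2$ is the coefficient of $(z-x)^m(z'-x)^m$ in $\mathcal C$. By Cauchy's estimates, the series converges for $|z-x|<x-\theta$. These discs increase to $\{\operatorname{Re}z>\theta\}$ as $x\to\infty$, so $J$ extends to that half-plane.

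By the identity theorem, (17) remains valid there, and $\|J_z\|_\nu^2=\mathcal C(z,\bar z)$. Stirling's formula gives (G$_\theta$).

Finally, fix a real $z>\max(\gamma,\theta)$ with $z\ne1$. As $z'\to+\infty$, the first term of (17) is $O((z')^{-z})$, and the sum of the second and fourth terms is $O(1/z')$. So $\mathcal C(z,z')\sim(z')^{-\gamma}$, and $J_z\ne0$. Part (i) covers $z=1$. This completes the proof of Proposition 4. ∎

### 6.4 Proof of Corollary 5

Take $\gamma=1/2$ and $k=2$ in §6.3. Then $\Phi(n)\sim\sqrt{2n}$, $\mu=\sqrt\pi$ and $\phi(1)=\sqrt\pi/2$. Put $Y=\sqrt2\,W(1)$.

Apply $\partial_z\partial_{z'}$ to $\varphi(z)\varphi(z')\mathcal C(z,z')$ at $(1,1)$. By (17),
$$\pi\|J_1\|_\nu^2=\frac{\sqrt\pi}2\Big(4\log^22-\frac{\pi^2}6\Big)-\frac{\sqrt\pi}2\Big((2-2\log2)^2+\frac{\pi^2}3-4\Big)=\frac{\sqrt\pi}2\Big(8\log2-\frac{\pi^2}2\Big).$$
By (1), $\operatorname{Var}Y=\frac{16\log2}\pi-\pi$.

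It remains to compute the mean. We use
$$1-e^{-x}=\frac1{2\pi i}\int_{\operatorname{Re}z=3/4}\frac{\Gamma(1-z)}z\,x^z\,dz,\qquad\mathbb E\sum_bp_b^z=\frac{\int w^z\,d\nu}{\phi(2z-1)}=\frac{2^z\,\Gamma(z-\frac12)^2}{4\sqrt\pi\,\Gamma(2z-\frac12)}.$$
These give
$$\mathbb EK(n)=\frac1{2\pi i}\int_{\operatorname{Re}z=3/4}\frac{\Gamma(1-z)\,\Gamma(z-\frac12)^2}{4\sqrt\pi\,z\,\Gamma(2z-\frac12)}\,(2n)^z\,dz.$$
The integrand decays exponentially in vertical strips. Move the contour to $\operatorname{Re}z=-1/4$. The simple pole at $0$ and the remaining integral contribute $O(1)$. The residue at the double pole $1/2$, together with Lemma 7, gives
$$\mathbb EN_n=\sqrt{\frac n{2\pi}}\,\big(\log n+7\log2+\gamma_E-2\big)+O(1).$$
The assertions on $\varepsilon_n$ now follow from Theorems 2 and 3(c), since $N_n\sim\sqrt{n/(2\pi)}\log n$ almost surely. ∎
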